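\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathop{\rm Tr}}
\def\ba{{\bf a}} \def\bb{{\bf b}} \def\bd{{\bf d}} \def\bp{{\bf p}}
\def\bv{{\bf v}} \def\bx{{\bf x}} \def\bX{{\bf X}} \def\bR{{\bf R}}
\def\bK{{\bf K}} \def\bF{{\bf F}} \def\bA{{\bf A}} \def\bG{{\bf G}}
\def\bl{{\bm\ell}} \def\bE{{\bm{\mathcal E}}} \def\hz{\hat{\bf z}}

\begin{document}

\title{THE EXACT MAGNUS FORCE ON VORTICES IN A CHARGED QUANTUM FLUID}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compute the mean transverse force on slowly dragged vortices in a system of
interacting bosons or fermions coupled to the quantized Maxwell field. It is the
classical Magnus force plus a term fixed by an integer. A sum rule makes this
integer vanish when the gap exceeds a sharp threshold, which is inversely
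proportional to the length of the vortices. The classical value then has no
correction at any order in the speed, and impurities cannot change it without
causing a level crossing.
\end{abstract}

\section{Introduction}

The Magnus force on a vortex can be traced to a Berry phase~\cite{hw,at}, and
in a neutral superfluid it can be expressed through the circulation far from the
core~\cite{tan}. In a charged fluid that circulation is screened. Stone~\cite{stone},
developing the picture of Nozi\`eres and Vinen~\cite{nv}, showed that the force
survives nevertheless. His Kutta-Joukowski theorem for a classical,
incompressible, locally neutral fluid states that a body carrying flux $\Phi$ at
velocity $\bv$ through the ions feels a force per unit length
\be
\bF/L_z=-e\rho\,\Phi\;\bv\times\hz ,
\label{stone}
\ee
where $e$ is the charge of the fluid particles and $\rho$ their number density.

The closest microscopic result that I know is that of Geller, Wexler and
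Thouless~\cite{gwt}. They obtained Eq.~\ref{stone} to first order in $\bv$, for a
system without disorder and with instantaneous interactions, using the Meissner
effect far from the core as an input. The force has also been related to the
failure of translations to commute~\cite{wm}. For $N$ charges and a neutralizing
background in a periodic box, however, only translations by $1/N$ of the box are
symmetries of the quantum theory~\cite{seiberg}. Their commutator fixes the Berry
phase round the corresponding small cell only modulo $2\pi$, while the phase
required by Eq.~\ref{stone} is of order $1/N$. Symmetry therefore leaves room for
a correction much larger than the Magnus force itself. Integer ambiguities of a
related kind do change the Hall response of lattice superfluids in a prescribed
field~\cite{lattice,bhl}.

In this paper I determine the correction. Set $\hbar=1$, and let a pinning
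potential be dragged through a uniform system whose lowest $r$ levels stay
separated from the rest by a gap $\Delta$. I will prove that the mean force on the
pin is
\be
\overline\bF/L_z=-\rho\Big(e\Phi-\frac{2\pi NC}{r}\Big)\bv\times\hz ,
\qquad C\in\mathbb Z,\qquad
|C|\le \frac r\Delta\,\frac{e^2}{2\pi\epsilon_0L_z}.
\label{main}
\ee
For a nondegenerate ground state Eq.~\ref{stone} is thus exact as soon as the gap
exceeds $e^2/2\pi\epsilon_0L_z$, about $3\,\mu$eV for electrons and vortices one
millimetre long. This threshold cannot be lowered. The proof allows arbitrary
interaction strength and includes retardation and field fluctuations. It needs
no order parameter, local neutrality or assumption about the far field.

The next section derives the force formula. The third section proves the bound on
$C$, extends the result to impure systems and to all orders in the speed, and
verifies the gap condition for a class of pinned states. The last section
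discusses spectral flow and the limits of the result.

\section{Berry Phases with a Quantized Field}

\subsection{The Model}

Take $N$ identical bosons or fermions, with or without spin, in a periodic box of
volume $V=L_xL_yL_z$. Write $\Gamma$ for the lattice of periods and $\Gamma^*$ for
the reciprocal lattice. The ions form a rigid uniform background of charge density
$-e\rho$, where $\rho=N/V$. The flux along $z$ is quantized, and I put
\be
e\Phi=2\pi n,\qquad b=\frac{2\pi n}{L_xL_y},\qquad \bb=b\,\hz .
\ee
In a Bose condensate this flux makes $n$ vortices, and in a paired Fermi fluid it
makes $2n$.

In Coulomb gauge the vector potential is
\be
e\bA(\bx)=\tfrac12\bb\times\bx+\ba+e\bA_\perp(\bx),\qquad
e\bA_\perp=\sum_k q_k{\bf f}_k(\bx).
\ee
The ${\bf f}_k$ are the real transverse modes, normalized by $\int|{\bf f}_k|^2=V$,
with wavenumber $|k|$ below an arbitrary finite cutoff. The $q_k$ and the uniform
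mode $\ba$ are all quantum coordinates. The wavefunction $\Psi(\bx_j,\ba,q)$ obeys
\begin{align}
\Psi(\bx_j+\bl)&=e^{\frac i2(\bb\times\bl)\cdot\bx_j}\,\Psi(\bx_j),
\label{bcx}\\
\Psi(\ba+\bG)&=e^{i\bG\cdot\sum_j\bx_j}\,\Psi(\ba).
\label{bca}
\end{align}
In the first line one particle is moved by an edge $\bl$ of the box. The second
line, with $\bG\in\Gamma^*$, expresses invariance under large gauge
transformations. Norms are taken over one period of each $\bx_j$ and of $\ba$.

With ${\bm\pi}_j=-i\nabla_j-e\bA(\bx_j)$, $\bd=-i\nabla_\ba$ and
$g=e^2/\epsilon_0V$, the Hamiltonian is
\begin{align}
H(\bX,\bR)&=\frac g2\Big(|\bd-\bR|^2-\sum_k\partial_{q_k}^2\Big)+g\,{\cal V}_C+h,
\label{H}\\
h&=\sum_j\Big(\frac{{\bm\pi}_j^2}{2m}+u(\bx_j-\bX)+w(\bx_j)\Big)+{\cal V}
+\frac{V}{2\mu_0e^2}\sum_k|k|^2q_k^2 .
\label{h}
\end{align}
Here $g{\cal V}_C$ is the periodic Coulomb interaction. The term $\cal V$ is any
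bounded, translation invariant interaction potential, and may be attractive or
spin dependent. The smooth periodic function $u$ is the pin, which plays the part
of Stone's aerofoil. It may have any shape and any number of wells, and it is
displaced by $\bX=(X,Y,0)$. The bounded function $w$ describes fixed impurities or
a crystal potential. I take $w=0$ except in Sec.~\ref{imp}.

The parameter $\bR$ records the position of the background. By Eq.~\ref{bca} the
values of $\bd$ lie in $\sum_j\bx_j+\Gamma$, so $e\bd$ is the dipole moment of the
fluid. Likewise $-e\bR$ is that of the ions, and the uniform part $\bE$ of the
electric field is given by
\be
e\bE=-g(\bd-\bR)=\partial H/\partial\bR .
\label{E}
\ee
In field theory the numbers $2\pi R_i/L_i$ are called $\theta$-angles. We hold
$\bR$ fixed while the pin moves, but will compare different values of $R_x$ and
$R_y$. The component $R_z$ is never varied.

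The operator $H$ is defined by its quadratic form. Its spectrum
$E_1\le E_2\le\ldots$ is discrete, because $\bx_j$ and $\ba$ range over a compact
space and the magnetic energy confines the $q_k$. The parameters enter only through
bounded terms and through $\bR\cdot\bd$, which has relative bound zero. Ordinary
perturbation theory therefore applies.

I call the lowest $r$ levels {\em isolated} if
\be
\Delta\equiv\min_\bX\,(E_{r+1}-E_r)>0 .
\ee
Their projector $P(\bX,\bR)$ is then smooth. Expectation values will refer to the
state $P/r$. Allowing $r>1$ accommodates the nearly degenerate ground states of a
paired fluid in a periodic box.

For a local orthonormal basis $\psi_\alpha$ of the range of $P$, define
\be
{\cal A}=\frac ir\sum_{\alpha=1}^r\langle\psi_\alpha|d\psi_\alpha\rangle,\qquad
\Omega=d{\cal A},\qquad E=\frac1r\Tr PH .
\ee
When parameters $s^\mu$ vary slowly, the standard first-order response
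is~\cite{br}
\be
-\langle\partial_\mu H\rangle=-\partial_\mu E+\Omega_{\mu\nu}\,\dot s^\nu .
\label{resp}
\ee
The force on the pin is $\bF=-\langle\partial H/\partial\bX\rangle$. A bar will
denote the average over $\bX$. This removes the static force, leaving
$\overline\bF=\overline\Omega_{XY}\,\bv\times\hz$.

\subsection{Translations}

Two families of unitary operators act on these states. The first consists of the
Wilson lines $W_\bl=e^{i\ba\cdot\bl}$ with $\bl\in\Gamma$. They satisfy
$W_\bl W_{\bl'}=W_{\bl+\bl'}$ and
\be
W_\bl\,H(\bX,\bR)\,W_\bl^\dagger=H(\bX,\bR+\bl).
\label{W}
\ee
The second translates the particles together with the field:
\be
T_\bX\Psi=e^{\,iN\ba\cdot\bX-\frac i2(\bb\times\bX)\cdot\sum_j\bx_j}\;
\Psi\big(\bx_j-\bX,\ \ba+\bb\times\bX,\ \bA_\perp(\,\cdot+\bX)\big).
\label{T}
\ee
This preserves Eq.~\ref{bcx}, since the two extra phases
$-\frac12(\bb\times\bX)\cdot\bl$ and $-\frac12(\bb\times\bl)\cdot\bX$ cancel. It
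preserves Eq.~\ref{bca}, since the phases $\pm N\bG\cdot\bX$ cancel.

The operator $T_\bX$ commutes with ${\bm\pi}_j$. Indeed the gradient of the
prefactor supplies $-\frac12\bb\times\bX$, and the shifted arguments change
$-e\bA(\bx_j)$ by the same amount. On the $q_k$ it acts by a rotation among modes
of equal $|k|$. Finally $T_\bX\bd\,T_\bX^\dagger=\bd-N\bX$. It follows that
\be
T_{\bX'}H(\bX,\bR)\,T_{\bX'}^\dagger=H(\bX+\bX',\bR+N\bX').
\label{cov}
\ee
The shift of $\bR$ says that the ions have been translated too. Direct
substitution in Eq.~\ref{T} also gives
\be
T_\bX T_{\bX'}=e^{\frac i2N(\bb\times\bX)\cdot\bX'}\,T_{\bX+\bX'},\qquad
T_\bX W_\bl=e^{i(\bb\times\bX)\cdot\bl}\,W_\bl T_\bX .
\label{alg}
\ee
Eqs.~\ref{cov} and \ref{alg} realize the anomalous translations described by
Seiberg~\cite{seiberg}.

Writing $T_\bX=e^{-i\bX\cdot\bK}$ and differentiating Eq.~\ref{alg}, we find
\be
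iT_\bX^\dagger\,dT_\bX=\big(\tfrac12N\bb\times\bX+\bK\big)\cdot d\bX,\qquad
W_\bl^\dagger\bK W_\bl=\bK+\bb\times\bl .
\label{K}
\ee

\subsection{The Curvature}

By Eq.~\ref{cov} the spectrum depends only on $\bR'=\bR-N\bX$. Isolation for all
$\bX$ therefore implies isolation for all $\bR'$, and
\be
P(\bX,\bR)=T_\bX P(0,\bR')T_\bX^\dagger .
\ee
Averaging a periodic function of $\bR'$ over $\bX$ is the same as averaging it over
one period of $\bR'$.

Choose a local orthonormal basis $\phi_\alpha(\bR')$ for $P(0,\bR')$, with
connection ${\cal A}'$ and curvature $\omega\,dR'_x\wedge dR'_y$. The constant,
commuting operators $W_\bl$ glue these spaces into a vector bundle over the
$\bR'$ torus. Its Chern number
\be
C=\frac r{2\pi}\int_0^{L_x}\!\!\int_0^{L_y}\omega\;dR'_x\,dR'_y
\label{C}
\ee
is an integer. This is the construction used for the Hall
conductance~\cite{ntw}, with electric flux in place of magnetic flux. Chern numbers
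involving offset charges occur in a similar way in Josephson
circuits~\cite{circuit}.

Now take $\psi_\alpha=T_\bX\phi_\alpha(\bR')$. These vectors are smooth although
$\bK$ is unbounded. To see this, note that smooth wavefunctions $\chi$ of compact
support in $q$ are dense, so the $\phi_\alpha$ are locally smooth combinations of
$r$ vectors $P(0,\bR')\chi$. For these,
$T_\bX P(0,\bR')\chi=P(\bX,\bR)\,T_\bX\chi$ is a product of smooth factors.

Eqs.~\ref{W} and \ref{K} show that
\be
\bp(\bR')=\frac1r\Tr\big[P(0,\bR')\bK\big]-\bb\times\bR'
\ee
is periodic in $\bR'$. Physically it is the total momentum of particles and field.
Eq.~\ref{K} then gives
\be
{\cal A}={\cal A}'+\big(\tfrac12N\bb\times\bX+\bb\times\bR'+\bp(\bR')\big)\cdot d\bX ,
\ee
and so
\begin{align}
\Omega={}&\omega\,dR'_x\wedge dR'_y+Nb\,dX\wedge dY
+b\,(dR'_x\wedge dY-dR'_y\wedge dX)\nonumber\\
&+dp_x\wedge dX+dp_y\wedge dY .
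\end{align}
Substituting $d\bR'=d\bR-Nd\bX$, we read off
\begin{align}
\Omega_{XY}&=-Nb+N^2\omega-N(\partial_xp_y-\partial_yp_x),\label{OXY}\\
\Omega_{R_iX_j}&=(b-N\omega)\,\epsilon_{ij}+\partial_ip_j ,\label{ORX}
\end{align}
where the derivatives are with respect to $\bR'$.

The derivatives of $\bp$ average to zero. We have $Nb=e\rho\Phi L_z$ and
$\overline\omega=2\pi C/rL_xL_y$. Inserted in Eq.~\ref{resp}, Eq.~\ref{OXY} gives
the force and Eq.~\ref{ORX} gives the electric field. We have proved the following.

\begin{theorem}
If the lowest $r$ levels are isolated then, to first order in $\bv$,
\be
\overline\bF=Ne\,\overline{\langle\bE\rangle}
=-\rho L_z\Big(e\Phi-\frac{2\pi NC}r\Big)\bv\times\hz ,
\label{thm1}
\ee
where $C$ is the integer of Eq.~\ref{C}.
\end{theorem}

The first equality says that the momentum supplied by the pin is delivered to the
ions, whose total charge is $-Ne$. This is the transfer that Stone found
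classically. The term in $C$ is absent from his result. By Eq.~\ref{resp},
$2\pi C/re^2$ is, up to sign, the Hall resistance of the system with the pin at
rest.

Eq.~\ref{OXY} has periods $L_x/N$ and $L_y/N$ in $\bX$. The average need therefore
be taken only over these distances, which are far below atomic size in a
macroscopic sample.

\section{Kutta-Joukowski Theorem for Charged Quantum Fluids}

\subsection{A Sum Rule}

Onishi and Fu~\cite{of} bounded the gap of a Chern insulator by combining the
optical sum rule with an inequality for the Berry curvature. I will apply their
idea to the uniform electric field. Its sum rule contains neither the mass nor the
number of the particles.

Work at $\bX=0$, with $\alpha\le r<\beta$ labelling eigenstates. Define the
oscillator strengths
\be
f_{\alpha\beta}=\frac1{rg}\sum_{i=x,y}
\frac{|\langle\beta|e{\cal E}_i|\alpha\rangle|^2}{E_\beta-E_\alpha}\ \ge0 .
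\ee
We have $\partial H/\partial R_i=e{\cal E}_i$ and
$\partial^2H/\partial R_i^2=g$. Second-order perturbation theory for $\Tr PH$ then
gives
\be
\Big(\frac{\partial^2}{\partial R_x^2}+\frac{\partial^2}{\partial R_y^2}\Big)E
=2g\Big(1-\sum_{\alpha\beta}f_{\alpha\beta}\Big).
\ee
The function $E$ is smooth and periodic, so the left side averages to zero. Hence
\be
\overline{\sum_{\alpha\beta}f_{\alpha\beta}}=1 .
\ee
We may thus use the $f_{\alpha\beta}$ as weights, and define a harmonic mean
excitation energy $\Delta_*$ by
\be
\frac1{\Delta_*}=\overline{\sum_{\alpha\beta}\frac{f_{\alpha\beta}}{E_\beta-E_\alpha}}\ ,
\qquad \Delta_*\ge\Delta .
\ee

The curvature involves the same matrix elements:
\be
\omega=-\frac2r\,{\rm Im}\sum_{\alpha\beta}
\frac{\langle\alpha|e{\cal E}_x|\beta\rangle\langle\beta|e{\cal E}_y|\alpha\rangle}
{(E_\beta-E_\alpha)^2}.
\ee
Applying $2|z_1z_2|\le|z_1|^2+|z_2|^2$ to each term and averaging, we get
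$|\overline\omega|\le g/\Delta_*$. Put
\be
\Delta_c=\frac{gL_xL_y}{2\pi}=\frac{e^2}{2\pi\epsilon_0L_z}.
\ee
Eq.~\ref{C} now bounds $|C|$, and an integer of modulus less than one is zero.

\begin{theorem}
If the lowest $r$ levels are isolated, then
\be
|C|\le r\Delta_c/\Delta_*\le r\Delta_c/\Delta .
\label{bound}
\ee
Whenever $\Delta_*>r\Delta_c$, and in particular whenever $\Delta>r\Delta_c$, the
mean force is given exactly by Eq.~\ref{stone} to first order in $\bv$. The mean
electric field then obeys the Josephson relation
$e\overline{\langle\bE\rangle}=-\bv\times\bb$.
\end{theorem}

The version with $\Delta_*$ allows the true gap to be arbitrarily small, provided
that the low excitations carry little enough oscillator strength.

\subsection{The Threshold is Sharp}

Take one spinless particle, with $n\neq0$, $u=0$ and the cutoff below the first
transverse mode. Expanding in $\ba$ gives
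\be
\Psi=\sum_{\bl\in\Gamma}e^{i\ba\cdot(\bx+\bl)}\psi_\bl(\bx).
\ee
Eq.~\ref{bcx} identifies $\psi_\bl(\bx)$ with $\psi_0(\bx+\bl)$ up to a phase, so
$\Psi\mapsto\psi_0$ is, after normalization, a unitary map onto $L^2(\mathbb R^3)$.
It turns the Hamiltonian into
\be
\frac1{2m}\big(-i\nabla-\tfrac12\bb\times\bx\big)^2+\frac g2|\bx-\bR|^2 .
\ee
This is an oscillator in a magnetic field. Its ground state is unique, and its gap
is
\be
\Delta=\sqrt{\frac gm+\frac{b^2}{4m^2}}-\frac{|b|}{2m}
\ \longrightarrow\ \frac g{|b|}=\frac{\Delta_c}{|n|}\qquad(m\to0).
\ee
Since $u=0$ there is no force, and Theorem 1 requires $C=n$. For every $n\ne0$ the
bound in Eq.~\ref{bound} is therefore approached as $m\to0$. A sufficiently weak pin
changes $\Delta$ arbitrarily little and leaves the integer $C$ unchanged. With
$n=1$ we obtain systems whose gap is as close to $\Delta_c$ as we please, and in
which the Magnus force is cancelled completely.

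\subsection{Impurities and Higher Orders in the Speed}
\label{imp}

Now restore $w$. Translation covariance is lost, but $H$ is still periodic in
$\bX$ with periods $L_x$ and $L_y$. As long as the lowest $r$ levels are isolated,
$rL_xL_y\overline\Omega_{XY}/2\pi$ is the Chern number of $P$ over this torus.
Suppose that they remain isolated for the potential $sw$ at every $s\in[0,1]$. The
Chern number is then continuous in $s$, and hence constant. If the clean system
has $\Delta_*>r\Delta_c$, it follows that
\be
\overline\Omega_{XY}=-Nb
\label{dirty}
\ee
in the impure system as well.

To go beyond linear response, drag the pin once across the box along
$X=L_x\sigma(t/\tau)$ at fixed $Y$. Here $\sigma$ is smooth, equal to $0$ near $0$
and equal to $1$ near $1$. The system starts in the state $P/r$ and evolves by the
exact propagator $U(t)$. We want the transverse impulse
$I(Y)=\int_0^\tau F_y\,dt$. The argument follows the treatment of the Hall
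conductance by Klein and Seiler~\cite{ks}.

I use the adiabatic theorem in the following form~\cite{ks,asy}. Let $H$ be a fixed
self-adjoint operator plus a bounded smooth function of $t/\tau$ that is constant
near both ends, and let $P$ project on an isolated group of levels. Then
\begin{enumerate}
\item[(i)] $\|(1-P(\tau))U(\tau)P(0)\|=O(\tau^{-\infty})$, meaning that it decays
faster than any power of $1/\tau$;
\item[(ii)] on the range of $P(0)$, $U(\tau)$ differs by $O(1/\tau)$ from the
evolution generated by $H+i[\dot P,P]$.
\end{enumerate}
Both estimates are uniform over a smooth compact family, here labelled by $Y$.

Write $U=U(\tau)$. The initial and final projectors are the same, say $P$. Choose
an isometry $S(Y)$ from $\mathbb C^r$ onto the range of $P$, smooth and periodic in
$Y$. This is possible because a complex vector bundle over a circle is trivial.
Duhamel's formula reads
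\be
iU^\dagger\partial_YU=\int_0^\tau U(t)^\dagger(\partial_YH)U(t)\,dt .
\ee
It shows that $\partial_YU=O(\tau)$, and that
\be
rI=-i\Tr\big[(US)^\dagger\partial_Y(US)-S^\dagger\partial_YS\big].
\label{I}
\ee

Split $US=SM+\eta$, where $M=S^\dagger US$ and $\eta=(1-P)US$. By (i) both $\eta$
and $M^\dagger M-1=-\eta^\dagger\eta$ are $O(\tau^{-\infty})$. Differentiating the
definition of $M$ gives
\be
S^\dagger\partial_Y(US)=\partial_YM+(S^\dagger\partial_YS)M-(\partial_YS^\dagger)\eta .
\ee
The remaining piece $\eta^\dagger\partial_Y(US)$ is $O(\tau^{-\infty})$. The terms
in $S^\dagger\partial_YS$ cancel under the trace to the same accuracy, and
Eq.~\ref{I} becomes
\be
rI=-i\,\partial_Y\log\det M+O(\tau^{-\infty}).
\ee
The integral of $rI$ over $Y$ is therefore $2\pi$ times the winding number of
$\det M$, up to $O(\tau^{-\infty})$.

A winding number can be computed from a crude approximation. By (ii),
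\be
\det M=\exp\Big(-ir\int_0^\tau E\,dt+ir\oint{\cal A}_X\,dX\Big)\,
\big(1+O(1/\tau)\big).
\ee
The dynamical phase is a periodic real function of $Y$ and does not wind. Nor does
the last factor when $\tau$ is large. By Stokes' theorem the geometric phase changes
by $-rL_xL_y\overline\Omega_{XY}$ over one period of $Y$. With Eq.~\ref{dirty}, the
mean impulse is $NbL_x+O(\tau^{-\infty})$.

The work done by the pin is the final energy less the initial energy,
\be
\frac1r\Tr\big[S^\dagger HS\,(MM^\dagger-1)+\eta^\dagger HUS\big].
\ee
Since $d(U^\dagger HU)/dt=U^\dagger\dot HU$, we have
$\|HUS\|\le\|HS\|+\int_0^\tau\|\dot H\|\,dt$, which is bounded independently of
$\tau$. The work is therefore $O(\tau^{-\infty})$. This completes the quantum form
of the Kutta-Joukowski theorem.

\begin{theorem}
Let the lowest $r$ levels be isolated for the static potential $sw$ at every
$s\in[0,1]$, and let $\Delta_*>r\Delta_c$ at $s=0$. When the pin crosses the box in
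time $\tau$, its mean transverse impulse is
\be
\frac1{L_y}\int_0^{L_y}I(Y)\,dY=e\rho\,\Phi\,L_zL_x+O(\tau^{-\infty}),
\ee
and the work done against drag is $O(\tau^{-\infty})$.
\end{theorem}

This is exactly the impulse predicted by Eq.~\ref{stone}. The density in it is the
total density $N/V$, however much $w$ may have reduced the superfluid stiffness.
By the min-max principle, $N(\sup w-\inf w)<\Delta$ is one sufficient condition for
the levels to stay isolated. The theorem itself puts no limit on the size of $w$.

\subsection{Pinned Vortices Satisfy the Gap Condition}

The classical theorem presupposes that the flux is attached to the moving body. I
now show that the corresponding assumption implies the gap condition when the field
is nearly classical. The limit is $g\to0$ at fixed $h$, that is, large permittivity
at fixed $\mu_0$. It leaves magnetic screening intact and keeps the particles fully
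quantum mechanical.

Set $w=0$ and $\bX=0$, and collect the field coordinates into $\xi=(\ba,q)$, with
$\ba$ taken modulo $\Gamma^*$. Let $\lambda(\xi)$ be the lowest eigenvalue of
Eq.~\ref{h} with $\xi$ frozen. It is continuous and tends to infinity with $|q|$.
I say that the flux is {\em pinned} if the minimum $\lambda_0$ is attained at
finitely many points $\xi_s$, at each of which the eigenvalue is simple and the
Hessian $\lambda''_s$ is positive definite.

Let $\nu_1\le\nu_2\le\ldots$ be the combined levels of the oscillators
$\frac12(-\nabla_\zeta^2+\zeta\cdot\lambda''_s\zeta)$. I claim that, for each $k$ and
uniformly in $\bR$,
\be
E_k=\lambda_0+\sqrt g\,\nu_k+o(\sqrt g).
\label{harm}
\ee
The proof adapts the usual localization argument~\cite{simon}.

Fix a small $\delta>0$. Surround the $\xi_s$ by disjoint balls on which $h$ has a
smooth normalized ground state $\varphi_s(\xi)$ with a gap above it. Take them so
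small that $\lambda-\lambda_0$ lies within a factor $1\pm\delta$ of its quadratic
approximation. On a ball, multiplication by $e^{i\ba\cdot\bR}$ removes $\bR$ from
Eq.~\ref{H}. The constants below may thus depend on $\delta$ and $k$, but not on
$\bR$ or $g$.

For an upper bound use the trial states $e^{i\ba\cdot\bR}f(\xi)\varphi_s(\xi)$, where
$f$ is an oscillator eigenfunction of width $g^{1/4}$, cut off inside the ball. We
have
\be
\|\nabla_\xi(f\varphi_s)\|^2\le(1+\delta)|\nabla f|^2+{\rm const}\,|f|^2 ,
\ee
and the Coulomb term contributes $O(g)$. The min-max principle gives
$E_k\le\lambda_0+(1+\delta)\sqrt g\,\nu_k+O(g)$.

For a lower bound take a smooth partition $\chi_0^2+\sum_s\chi_s^2=1$, where $\chi_s$
is supported in the $s$th ball and equals one near $\xi_s$. Splitting a normalized
state $\Psi$ with this partition changes its energy by $O(g)$. The Coulomb term is
bounded below by $-{\rm const}\,g$. On the support of $\chi_0$ we have
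$h\ge\lambda_0+c$ for some $c>0$.

Put $\Psi_s=e^{-i\ba\cdot\bR}\chi_s\Psi$ and $f_s=\langle\varphi_s|\Psi_s\rangle$,
where the inner product is over the particle variables only. After decreasing $c$
if necessary, we have at each $\xi$
\begin{align}
\|\nabla_\xi\Psi_s\|^2&\ge(1-\delta)|\nabla f_s|^2-{\rm const}\,\|\Psi_s\|^2,\\
\langle\Psi_s|h|\Psi_s\rangle&\ge\lambda|f_s|^2+(\lambda_0+c)\,\|\Psi_s-f_s\varphi_s\|^2 .
\end{align}
The map $\Psi\mapsto(f_s,\ \Psi_s-f_s\varphi_s,\ \chi_0\Psi)$ preserves the norm, so
min-max gives
\be
E_k\ge\lambda_0+\min\{(1-\delta)\sqrt g\,\nu_k,\ c\}-O(g).
\ee
Letting first $g$ and then $\delta$ tend to zero proves Eq.~\ref{harm}. The gaps are
thus of order $\sqrt g$, while $\Delta_c$ is of order $g$.

\begin{theorem}
Suppose that the flux is pinned and that $\nu_r<\nu_{r+1}$. For all sufficiently small
$g>0$ the lowest $r$ levels are isolated, with $\Delta>r\Delta_c$. Hence $C=0$, and
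the Magnus force is exact at these nonzero values of $g$.
\end{theorem}

Pinned systems exist for every $N$ and every cutoff. Take spinless bosons with
$n=1$ and
\be
u=u_0\,[\cos(2\pi x/L_x)+\cos(2\pi y/L_y)].
\ee
At ${\cal V}=0$ and $q=0$ all the bosons occupy one orbital. For $u_0=0$ this is the
single state of the lowest Landau level, whose density is translated by ${\bf Z}$
when $\ba$ changes by $-\bb\times{\bf Z}$. The Fourier components of that density
have modulus $e^{-G^2/4b}$. For $|a_z|\le\pi/L_z$, perturbation theory in $u_0$
therefore gives
\be
\frac\lambda N=\frac{b+a_z^2}{2m}
+u_0\big[c_1\cos(L_ya_y+\theta_1)+c_2\cos(L_xa_x+\theta_2)\big]+O(u_0^2).
\ee
Here $c_1=e^{-\pi L_y/2L_x}$, $c_2=e^{-\pi L_x/2L_y}$, the $\theta_i$ are constants,
and the error estimate also holds for two derivatives. For small $u_0\ne0$ there is
a unique nondegenerate minimum.

Now release the $q_k$. As $\mu_0\to0$ the magnetic energy drives every minimizer
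towards this point, and makes the full Hessian positive definite in a fixed
neighbourhood of it. The minimum therefore remains unique and nondegenerate for
small $\mu_0$. It continues to do so when a sufficiently weak $\cal V$ is added.

\section{Discussion}

Eq.~\ref{thm1} leaves no room for a small correction to the mean Magnus force of a
uniform system with isolated levels. Compressibility, charge on the core,
retardation and quantum tunnelling of the flux can act only through $C$. A nonzero
$C$ would change the force by at least $N/r|n|$ times its classical value, and
Theorem 2 excludes this above the threshold. In a clean superconductor I expect
most of the oscillator strength to lie at the plasma frequency, and $\Delta_*$ to be
far above $\Delta_c$. I have not proved that estimate.

Spectral flow~\cite{volovik} and the Kopnin-Kravtsov force~\cite{kk} are consistent
with Theorem 3. They involve relaxation among excited core states, whereas the
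theorem concerns a closed system moving slowly on the scale of its gap. Within that
regime a static potential can change the mean force only at a level crossing, and
only by a multiple of $1/r|n|N$ of its classical value. This agrees with the jumps of
the Hall response at core level crossings found in lattice models~\cite{bhl}.

The results have definite limits. The box is finite, the ions are rigid, and the
field has an ultraviolet cutoff, although neither Eq.~\ref{thm1} nor the threshold
depends on its value. The error in Theorem 3 is not shown to be uniform in the size
of the box, so the slow limit must be taken first. Theorem 4 applies at any strength
of magnetic screening, but my explicit example of pinning is weakly screened. For a
realistic BCS Hamiltonian the gap condition remains a hypothesis, as it does in the
corresponding theorems on the quantum Hall effect.

\begin{thebibliography}{99}
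\bibitem{hw} F. D. M. Haldane and Y.-S. Wu, Phys. Rev. Lett. {\bf 55}, 2887 (1985).
\bibitem{at} P. Ao and D. J. Thouless, Phys. Rev. Lett. {\bf 70}, 2158 (1993).
\bibitem{tan} D. J. Thouless, P. Ao and Q. Niu, Phys. Rev. Lett. {\bf 76}, 3758 (1996).
\bibitem{stone} M. Stone, {\em Magnus and other forces on vortices in superfluids and
superconductors}, arXiv:cond-mat/9708017.
\bibitem{nv} P. Nozi\`eres and W. F. Vinen, Phil. Mag. {\bf 14}, 667 (1966).
\bibitem{gwt} M. R. Geller, C. Wexler and D. J. Thouless, {\em Transverse force on a
quantized vortex in a superconductor}, arXiv:cond-mat/9712173.
\bibitem{wm} H. Watanabe and H. Murayama, {\em Noncommuting momenta of topological
solitons}, arXiv:1401.8139.
\bibitem{seiberg} N. Seiberg, {\em Anomalous continuous translations},
arXiv:2412.14434, and references therein.
\bibitem{lattice} N. H. Lindner, A. Auerbach and D. P. Arovas, Phys. Rev. Lett.
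{\bf 102}, 070403 (2009); S. D. Huber and N. H. Lindner, Proc. Natl. Acad. Sci. USA
{\bf 108}, 19925 (2011).
\bibitem{bhl} E. Berg, S. D. Huber and N. H. Lindner, {\em Sign reversal of the Hall
response in a crystalline superconductor}, arXiv:1403.2729.
\bibitem{br} M. V. Berry and J. M. Robbins, Proc. R. Soc. Lond. A {\bf 442}, 659 (1993).
\bibitem{ntw} Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B {\bf 31}, 3372 (1985);
J. E. Avron and R. Seiler, Phys. Rev. Lett. {\bf 54}, 259 (1985).
\bibitem{circuit} L. Peyruchat et al., {\em Transconductance quantization in a
topological Josephson tunnel junction circuit}, arXiv:2009.03291.
\bibitem{of} Y. Onishi and L. Fu, {\em Fundamental bound on topological gap},
arXiv:2306.00078.
\bibitem{ks} M. Klein and R. Seiler, Commun. Math. Phys. {\bf 128}, 141 (1990).
\bibitem{asy} J. E. Avron, R. Seiler and L. G. Yaffe, Commun. Math. Phys. {\bf 110}, 33
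(1987), erratum {\bf 156}, 649 (1993); G. Nenciu, Commun. Math. Phys. {\bf 152}, 479
(1993).
\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{volovik} G. E. Volovik, JETP {\bf 77}, 435 (1993).
\bibitem{kk} N. B. Kopnin and V. E. Kravtsov, Sov. Phys. JETP {\bf 44}, 861 (1976).
\end{thebibliography}

\end{document}
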